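# Noise thresholds of excitable rotators on sparse and heterogeneous networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a network of noisy active rotators fires collectively. We work with the stochastic equations on a fixed graph, with no mean-field replacement and no moment closure. The graph must be a good expander with comparable degrees, and the coupling must be strong. We prove that the stationary state is synchronized and that its collective phase follows Adler's equation, with explicit coefficients and error bounds. Near the excitation threshold the degrees may stay bounded, and the noise intensity at which global firing starts is inversely proportional to the Kirchhoff index of the graph. It is governed by the harmonic mean of the degrees, not by their variance. On random $k$-regular networks it is proportional to $k(k-2)/(k-1)$ instead of $k$. For large degrees we also find the noise intensity at which global firing ends, and prove that it can be a non-monotone function of the degree variance.

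## 1 Introduction

An excitable unit is silent until a large enough perturbation makes it spike. Under noise, a single unit spikes at irregular times, but a coupled population can spike in unison and almost periodically [1]. The active rotators of Shinomoto and Kuramoto [2] are the simplest model of this effect. The mechanism is understood at a heuristic level: noise spreads the phases, and a spread population feels a weaker pinning force [3,4].

Sonnenschein, Zaks, Neiman and Schimansky-Geier [5] asked how the effect depends on the network. They replaced the graph by a weighted complete graph, took the phases of each degree class to be Gaussian, and continued the resulting equations numerically. They reached three conclusions. Uniform dilution only rescales the coupling. The lower critical noise falls as the degree variance grows. The upper critical noise, a Hopf point at their parameters, first falls and then rises. Later work has refined the closure [6] and applied the same graph replacement to bistable units [7], in both cases without error bounds.

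Rigorous results on these oscillations concern mean-field equations. Giacomin, Pakdaman, Pellegrin and Poquet [8] reduced the Fokker–Planck equation of globally and strongly coupled rotators to one phase equation, valid near the synchronized states. Luçon and Poquet [9] treated other excitable units with linear global coupling. On graphs, Coppini [10] controlled non-excitable Kuramoto oscillators over long times, for asymptotically homogeneous graphs of diverging degree. Rotating states of driven XY models on lattices were discussed in [11]. To our knowledge, no threshold for noise-induced firing of active rotators has been proved at bounded degree or for a heterogeneous network.

Here we obtain such thresholds at strong coupling. We study the invariant measure of the finite network, so the results describe the long-time behavior from every initial condition. The first conclusion of [5] turns out to fail at finite degree. The second becomes an explicit formula in which the variance is not the relevant quantity. For the third we prove a strong-coupling counterpart.

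Several ideas are borrowed. Entropy production controls local equilibrium, as in [12]. Escape costs are compared in the manner of [13], and the phase correction in Theorem 2 extends the projection used in [8]. Global synchronization of expanders is known for noiseless identical oscillators [14], and Kirchhoff indices are known to control the linear response of locked states [15].

Section 2 fixes the model and the assumptions. Section 3 shows that the stationary state is synchronized, and Section 4 derives the equation for the collective phase. Section 5 applies it to regular and binary networks.

## 2 Model

The phases obey

$$\dot\phi_i=F_i+\frac{\kappa}{N}\sum_{j=1}^N A_{ij}\sin(\phi_j-\phi_i)+\xi_i(t),\qquad F_i=1-a\sin\phi_i . \tag{1}$$

Here $A$ is the adjacency matrix of a simple undirected graph with degrees $k_i$. The $\xi_i$ are independent Gaussian white noises with correlation $2D\delta(t-t')$. We take $0\le a\le2$. The units are excitable for $a>1$.

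Angular brackets denote averages over nodes. We write $\langle x,y\rangle=\langle xy\rangle$, $\|x\|_p=\langle|x|^p\rangle^{1/p}$ and $\|x\|=\|x\|_2$. Dot products and $|\nabla f|$ are the unnormalized Euclidean ones. Set

$$K=\frac{\kappa\langle k\rangle}{N},\qquad \delta=\frac1K,\qquad T=\frac DK,\qquad w_i=\frac{k_i}{\langle k\rangle},\qquad W=\frac{A}{\langle k\rangle}.$$

Our assumption on the graph is

$$\Lambda^{-1}\le w_i\le\Lambda,\qquad W=\frac{ww^{\mathsf T}}{N}+\Xi,\qquad \|\Xi\|_{\rm op}\le\lambda\le\frac1{2\Lambda}. \tag{2}$$

The approximation in [5] discards $\Xi$, whereas we keep it. With probability tending to one, random $k$-regular graphs satisfy (2) with $\lambda=2/\sqrt k$ for each fixed $k\ge16$ [16]. Random graphs with prescribed bounded degrees of bounded ratio satisfy it with $\lambda=O(\langle k\rangle^{-1/2})$ [17].

Let $L=\operatorname{diag}(w)-W$. For $\langle x\rangle=0$,

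$$\langle x,Lx\rangle=\langle w(x-\langle wx\rangle)^2\rangle-\langle x,\Xi x\rangle\ge\frac{\|x\|^2}{2\Lambda}.$$

Hence the nonzero eigenvalues of $L$ lie in $[1/(2\Lambda),2\Lambda]$. With $L^+$ the pseudoinverse, we define

$$R=\frac{\operatorname{tr}L^+}{N},\qquad Z=|Z|e^{i\psi}=\langle e^{i\phi}\rangle,\qquad Z_w=re^{i\Theta}=\langle we^{i\phi}\rangle .$$

The process (1) is ergodic and has a smooth positive invariant density $\mu$. Expectation under $\mu$ is written $\mathbb E$. The coupling cancels on summing over nodes, so the long-time mean phase velocity is almost surely $\Omega=\mathbb E\langle F\rangle$.

We consider two regimes, in which $c_0>0$ is a sufficiently small constant.

- **Regime I (weak noise):** $\lambda\le c_0$, $T\le c_0$ and $\delta^2\le c_0T$, with $c_0=c_0(\Lambda)$.
- **Regime II (finite noise):** $\tau\le T\le\langle w^2\rangle/2-\tau$ for some $\tau\in(0,1]$, and $\lambda+\delta\le c_0$, with $c_0=c_0(\Lambda,\tau)$.

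In regime I the degrees need not grow with $N$ or with $1/T$. Positive constants $c,C$ depend only on $\Lambda$, and on $\tau$ in regime II. In Sections 3 and 4, $o(1)$ refers to $N\to\infty$ with $a,K,T,\Lambda,\lambda$ fixed, uniformly over the admissible graphs.

## 3 Stationary state

### 3.1 Entropy balance

In the proofs we measure time in units of $1/K$. The generator is then

$$\mathcal L=T\Delta+(\delta F+\beta)\cdot\nabla,\qquad \beta=-\nabla H,\qquad H=\tfrac12\sum_{i,j}W_{ij}\,[1-\cos(\phi_i-\phi_j)].$$

We have $\beta_i=\operatorname{Im}(h_ie^{-i\phi_i})$, where the local field $h_i=\sum_jW_{ij}e^{i\phi_j}$ does not depend on $\phi_i$. The mean-field force $\tilde\beta_i=w_i\operatorname{Im}(Z_we^{-i\phi_i})$ satisfies $\|\beta-\tilde\beta\|\le\lambda$.

For a smooth positive probability density $\nu$, put

$$G=\beta-T\nabla\log\nu,\qquad \mathcal I(\nu)=\mathbb E_\nu\|G\|^2 .$$

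Integration by parts gives

$$\mathbb E_\nu[gG_i]=\mathbb E_\nu[g\beta_i+T\partial_ig]. \tag{3}$$

Now take $\nu=\mu$ and let $J=\delta F+G$. Stationarity means that $\mathbb E[J\cdot\nabla f]=0$ for every smooth $f$. The choice $f=H+T\log\mu$ has $\nabla f=-G$, so $\mathcal I(\mu)=-\delta\,\mathbb E\langle G,F\rangle$.

Since $\langle\beta\rangle=0$, identity (3) gives $\mathbb E[\langle G\rangle\langle F\rangle]=O(1/N)$. We may therefore replace $F$ by $F-\langle F\rangle$, whose squared norm is at most $a^2(1-|Z|^2)$. The Cauchy–Schwarz inequality yields

$$\mathcal I(\mu)+\mathbb E\|J-\delta\langle F\rangle\|^2\le C\delta^2\,\mathbb E(1-|Z|^2)+o(1). \tag{4}$$

### 3.2 Spread of the phases

Write $\theta_i=\phi_i-\psi$, $s_i=\sin\theta_i$ and $d_i=|e^{i\theta_i}-1|$. Then

$$\langle s\rangle=0,\qquad 2(1-|Z|)=\|d\|^2=\|s\|^2+\tfrac14\|d\|_4^4 . \tag{5}$$

The next lemma bounds the fourth moment of $d$. In particular it controls the units opposite to the bulk, which feel no restoring force.

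**Lemma 1.** *There is $\varepsilon_0(\Lambda)\in(0,1]$ such that, for $\lambda$ small enough in terms of $\Lambda$,*

$$\|d\|^2\le C\left(\|\beta\|^2+\|d\|_4^4\right), \tag{6}$$

*and for every smooth positive density $\nu$,*

$$\mathbb E_\nu\!\left[\mathbf 1_{\{\|d\|^2\le\varepsilon_0\}}\|d\|_4^4\right]\le C\left(T^2+\mathcal I(\nu)/T\right). \tag{7}$$

*Proof.* Expanding the sine gives

$$\beta=-Ls+n,\qquad n_i=\tfrac12\sum_jW_{ij}(s_id_j^2-s_jd_i^2),\qquad \|n\|\le\Lambda\|d\|_4^2 . \tag{8}$$

Together with $\|s\|\le2\Lambda\|Ls\|$ and (5), this proves (6).

Let $x=|h_i|$, $u=\phi_i-\arg h_i$ and $z_i=1-\cos u$. Let $\mathbf 1_i$ be the indicator of $x\ge1/(2\Lambda)$. Apply (3) to $g=-\mathbf 1_iz_i^2\sin u$:

$$\mathbb E_\nu[gG_i]=\mathbb E_\nu\,\mathbf 1_i\left[xz_i^3(2-z_i)+Tz_i^2(3z_i-5)\right].$$

We have $g^2\le4z_i^3(2-z_i)$ and $|gG_i|\le \mathbf 1_i(xg^2/8+2G_i^2/x)$. Therefore

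$$\mathbb E_\nu\,\mathbf 1_i\left[\tfrac x2z_i^3(2-z_i)+Tz_i^2(3z_i-5)\right]\le4\Lambda\,\mathbb E_\nu G_i^2 .$$

For $z_i\ge7/4$ the bracket is at least $Tz_i^2/4$. For $z_i\le7/4$ it is at least $xz_i^3/8-5Tz_i^2\ge Tz_i^2/4-CT^3$. Thus $Q=\langle\mathbf 1_iz_i^2\rangle$ satisfies

$$\mathbb E_\nu Q\le C\left(T^2+\mathcal I(\nu)/T\right).$$

It remains to show that $\|d\|_4^4\le CQ$ whenever $\|d\|^2\le\varepsilon_0$. Put $y=Wd$, so that $|h_ie^{-i\psi}-w_i|\le y_i$. If $y_i\le1/(2\Lambda)$, then $\mathbf 1_i=1$ and $|e^{i(\arg h_i-\psi)}-1|\le2\Lambda y_i$. Otherwise $d_i\le2\le4\Lambda y_i$. Also, $\mathbf 1_i=0$ implies $|\beta_i|<1/(2\Lambda)<y_i$. In all cases,

$$d_i\le\mathbf 1_i\sqrt{2z_i}+4\Lambda y_i,\qquad |\beta_i|\le\Lambda\mathbf 1_i\sqrt{2z_i}+2\Lambda y_i^2. \tag{9}$$

From $y_i^2\le w_i(Wd^2)_i$ and (2) we get $\|y\|_4^2\le\Lambda^3\|d\|^2+\Lambda\lambda\|d\|_4^2$. For small $\lambda$, the first inequality in (9) then gives

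$$\|d\|_4^2+\|y\|_4^2\le C(\|d\|^2+Q^{1/2}).$$

The second gives $\|\beta\|^2\le C(Q^{1/2}+\|y\|_4^4)$. Inserting both into (6), and using $Q\le4$, we find

$$\|d\|^2\le C(Q^{1/2}+\|d\|^4).$$

For small $\varepsilon_0$ the last term is absorbed on the left. Hence $\|d\|^2\le CQ^{1/2}$ and $\|d\|_4^4\le CQ$. ∎

### 3.3 Synchronization

A small value of $\mathcal I(\mu)$ does not exclude an incoherent state. That requires a dynamical argument.

**Lemma 2.** *In regime I, $\mu(\|d\|^2\le\varepsilon_0/2)\to1$. In regime II, $\mu(r\ge r_1)\to1$ for some $r_1(\Lambda,\tau)>0$.*

*Proof.* It suffices to find sets $S\subset S'$, with $S'$ inside the target set, and numbers $\zeta,t_1>0$ independent of $N$, with two properties.

- *Entry.* From any point, $S$ is reached by time $t_1$ with probability at least $e^{-\zeta N}$.
- *Return.* From any point of $S$, with probability at least $1-e^{-3\zeta N}$, the process stays in $S'$ until it is in $S$ at some time $t\ge1$.

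Indeed, put $t_*=e^{2\zeta N}$. By the strong Markov property, the probability of being outside $S'$ at time $t_*$ is at most

$$(1-e^{-\zeta N})^{\lfloor t_*/t_1\rfloor}+(t_*+1)e^{-3\zeta N}=o(1).$$

Starting from $\mu$, we obtain $\mu(S')\to1$.

We use one consequence of Girsanov's formula and the Cauchy–Schwarz inequality. Suppose two diffusions with the same starting point and diffusion constant $T$ have drifts differing by $p$, with $\int_0^t\|p\|^2\le\mathcal A$ on every path. Then, for events determined by time $t$,

$$\mathbb P(B)^2\le e^{N\mathcal A/(2T)}\,\mathbb P'(B), \tag{10}$$

and the same holds with the two laws exchanged.

*Regime I, return.* Let $\mathsf e=H/N$. The bounds on $L$ give $\|d\|^2/(8\Lambda)\le\mathsf e\le\Lambda\|d\|^2$. Choose

$$e_0=\frac{\varepsilon_0}{16\Lambda},\qquad S=\{\mathsf e\le e_0/12\},\qquad S'=\{\mathsf e\le e_0\}.$$

First set $\delta=0$. The process is then reversible with respect to $\pi\propto e^{-H/T}$. For small $T$ we have four estimates.

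(a) We have $\mathcal Le^{H/T}=e^{H/T}\Delta H\le Ne^{H/T}$. By the supermartingale inequality, $\mathsf e$ rises by $e_0/2$ within unit time with probability at most $e^{N-Ne_0/(2T)}$.

(b) Integration over a cube of side $\sqrt T$ gives $\int e^{-H/T}\ge(c\sqrt T)^N$. Hence $\pi(\mathsf e\ge e_0/2)\le e^{-Ne_0/(3T)}$.

(c) The generator is conjugate to $T\Delta-|\nabla H|^2/(4T)+\Delta H/2$. By the Feynman–Kac formula, the transition density satisfies $p_2(x,x)\le(C/\sqrt T)^N$. For $x\in S$ it follows that

$$\|p_1(x,\cdot)/\pi\|_{L^2(\pi)}^2=p_2(x,x)/\pi(x)\le e^{Ne_0/(6T)}.$$

So if an event depending on times $t\ge1$ has probability $P$ from $\pi$, it has probability at most $e^{Ne_0/(12T)}\sqrt P$ from $x$.

(d) Let $f$ be smooth, normalized in $L^2(\pi)$, and supported in the shell $e_0/12<\mathsf e<2e_0$. There $c\le\|d\|^2\le\varepsilon_0$. Apply (7) to $\nu\propto(f^2+\epsilon)\pi$ and let $\epsilon\to0$. This gives

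$$\frac{4T^2}N\int|\nabla f|^2d\pi\ge cT.$$

The lowest Dirichlet eigenvalue of $-\mathcal L$ in the shell is therefore at least $c_1N$, with $c_1=c_1(\Lambda)>0$. From $\pi$, the probability of remaining in the shell for a time $t$ is at most $e^{-c_1Nt}$.

Take $t_2=\lceil e_0/(c_1T)\rceil$. Return can fail only if the process leaves $S'$ by time $t_2+1$, or stays in the shell throughout $[1,t_2+1]$. For the first event, apply (b) and (c) at integer times and (a) in between. For the second, apply (c) and (d). For large $N$ the total probability is at most $e^{-Ne_0/(13T)}$.

Restoring $\delta$ costs $\mathcal A=9\delta^2(t_2+1)\le Cc_0$ in (10). For small $c_0$, return therefore holds with $\zeta=e_0/(90T)$.

*Regime I, entry.* Fix a small $\gamma>0$. From any point we construct a path to complete synchrony, of duration at most $t_1(\gamma)$, whose cost $\int\|\dot\phi-\tilde\beta\|^2$ is at most $C\gamma$.

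The field $\tilde\beta$ is Lipschitz in $\|\cdot\|$, uniformly in $N$. Adding a linear ramp to a unit-time segment of its flow therefore displaces the endpoint by any vector $q$ at cost $C\|q\|^2$. Along the flow,

$$\dot r=r\langle w^2\sin^2(\phi-\Theta)\rangle .$$

The path has three stages.

1. Follow the flow for unit time. If then $r<\gamma$, choose $\lceil2\Lambda\gamma N\rceil$ phases in one quarter of the circle and displace them by $\pi$. This changes $Z_w$ by at least $2\sqrt2\gamma$. We now have $r\ge\gamma$, at cost $C\gamma$.
2. Follow the flow again. Since $r\le1$, there is a time in $[1,1+\Lambda^2/\gamma^2]$ at which $\langle\sin^2(\phi-\Theta)\rangle\le\gamma$. Displace each phase to the nearer of $\Theta$ and $\Theta+\pi$, at cost $C\gamma$. Choose the origin of angles so that all phases are $0$ or $\pi$ and $Z_w\ge0$.
3. Split the phases at $\pi$ into at most $2/\gamma^2$ batches of at most $\gamma^2N$ nodes. Move one batch at a time to $0$ according to $\dot\phi_i=-w_ir_0\sin\phi_i-\gamma$, where $r_0\ge0$ is the value of $Z_w$ at the start of the batch. Keep all other phases fixed.

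Each batch takes time at most $\pi/\gamma$, during which $|Z_w-r_0|\le2\Lambda\gamma^2$. The mismatch $\dot\phi_i-\tilde\beta_i$ is $O(\gamma)$ on moving nodes and $O(\gamma^2)$ on the others. Its squared norm is $O(\gamma^4)$, so the third stage also costs $C\gamma$.

Now consider the diffusion whose drift is $\tilde\beta$ plus the time-dependent mismatch of this path. By Gronwall's and Doob's inequalities, its mean square distance from the path is at most $Ce^{Ct_1}T$. For small $T$ it reaches $S$ with probability at least $1/2$. Comparing it with the true process costs

$$\mathcal A\le C\gamma+2(\lambda+3\delta)^2t_1.$$

Choose $\gamma$, and then $c_0$, so that $\mathcal A\le e_0/90$. Entry follows from (10).

*Regime II, return.* Let $Z_2=\langle w^2e^{2i\phi}\rangle$. Under the auxiliary drift $w_i\operatorname{Im}[(Z_w+\gamma)e^{-i\phi_i}]$, Itô's formula gives

$$\begin{aligned}dZ_w&=\left[\tfrac12\langle w^2\rangle(Z_w+\gamma)-\tfrac12Z_2(\bar Z_w+\gamma)-TZ_w\right]dt+dM,\\ dZ_2&=\left[-4TZ_2+O(|Z_w|+\gamma)\right]dt+dM'.\end{aligned}\tag{11}$$

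The martingales have quadratic variation at most $Ct/N$. Put $\Gamma=r^2\exp(-|Z_2|^2/(16\tau^2))$. For $\gamma=0$ the drift of $\Gamma$ is at least

$$\Gamma\left[2\tau-|Z_2|+\frac{|Z_2|^2}{2\tau}-Cr\right]-\frac CN .$$

This is at least $\tau\Gamma-C/N$ when $\Gamma\le\Gamma_0$, for a small $\Gamma_0(\Lambda,\tau)$. The true dynamics changes the drift by $O(\lambda+\delta)$. For small $c_0$ and large $N$, the true drift is thus at least $\tau\Gamma_0/8$ on $\Gamma_0/4\le\Gamma\le\Gamma_0$.

Take $S=\{\Gamma\ge\Gamma_0/2\}$ and $S'=\{\Gamma\ge\Gamma_0/4\}$, so that $r_1=\sqrt{\Gamma_0}/2$. Return occurs at $t=1$ if the martingale part of $\Gamma$ stays below $\tau\Gamma_0/8$ in modulus. The exponential martingale inequality gives the return property, with $\zeta=\zeta(\Lambda,\tau)$.

*Regime II, entry.* Use (11) with a small $\gamma>0$ until $r$ reaches $c\gamma$, where $c$ is small. With probability $1-o(1)$, the martingales are $o(1)$ on any fixed time interval. While $r\le c\gamma$, the modulus $|Z_2|$ falls below $1/2$ in a time independent of $\gamma$. After that, $\operatorname{Re}Z_w$ has drift at least $\gamma/8$. Hence $r$ reaches $c\gamma$ by a time $t_0$ independent of $\gamma$.

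Switch off $\gamma$ at that moment, or at $t_0$ at the latest. Then $\Gamma$ grows exponentially, and $S$ is reached by a time $t_1(\gamma)$ with probability $1-o(1)$. Comparison with the true process costs $\mathcal A\le C\gamma^2t_0+C(\lambda+\delta)^2t_1$. Choosing $\gamma$ and then $c_0$ small, we obtain entry from (10). ∎

## 4 Equation for the collective phase

The reduced dynamics is Adler's equation

$$\dot\psi=v(\psi),\qquad v(\psi)=1-b\sin\psi . \tag{12}$$

Let $\sigma=|1-b^2|^{1/2}$. We introduce a frequency $\omega$ and a coordinate $V$ on the circle.

- For $b<1$, put $\omega=\sigma$ and $V(\psi)=\exp\big(i\omega\int_0^\psi dx/v(x)\big)$. In this coordinate, solutions of (12) rotate uniformly.
- For $b>1$, put $\omega=0$ and $V(\psi)=e^{i\psi}$.

We say that a collective phase $\psi$ *follows (12) with accuracy $\eta$* if, whenever $\sigma^2\ge\eta$, the stationary process satisfies

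$$\begin{aligned}\mathbb E\,|V(\psi_t)-e^{i\omega t}V(\psi_0)|^2&\le C\eta(1+t)/\sigma+o(1),\\ |\mathbb Ev(\psi)-\omega|&\le C\eta/\sigma+o(1).\end{aligned}\tag{13}$$

Here $t\ge0$ is any fixed time in the units of (1). When $\eta\ll\sigma^2$, this means regular rotation over many periods for $b<1$, and rest on the same time scale for $b>1$.

**Theorem 1.** *In regime I, the phase $\psi=\arg Z$ follows (12) with*

$$b=a\left(1-\frac{TR}2\right),\qquad \eta=\sqrt T\,(T+\delta).$$

*Moreover, $\mathbb E\big||Z|-1+TR/2\big|\le C\eta+o(1)$ and $\Omega=\mathbb Ev(\psi)+O(\eta)+o(1)$.*

For regime II let $\Psi=I_1/I_0$, where $I_0,I_1$ are modified Bessel functions. The classical expansion $\Psi(x)/x=\sum_n2/(x^2+j_n^2)$, over the positive zeros of $J_0$, shows that $\Psi(x)/x$ decreases from $1/2$ with strictly negative derivative for $x>0$. Thus

$$r_*=\langle w\Psi(wr_*/T)\rangle \tag{14}$$

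has a unique positive solution, and $c\le r_*<1$. Put

$$x_i=\frac{w_ir_*}T,\qquad m=\langle\Psi(x)\rangle,\qquad \varrho=\langle1-I_0(x)^{-2}\rangle .$$

**Theorem 2.** *In regime II, the phase $\Theta=\arg Z_w$ follows (12) with*

$$b=\frac{am}{\varrho},\qquad \eta=\sqrt{\lambda+\delta}.$$

*Moreover, $\mathbb E|r-r_*|\le C\eta^2+o(1)$ and $\Omega=1-\varrho+\varrho\,\mathbb Ev(\Theta)+O(\eta)+o(1)$.*

### 4.1 A common criterion

Let $\chi$ be a smooth cutoff with $0\le\chi\le1$ and $\mu(\chi=1)\to1$. Let $\psi$ be a phase that is smooth on the support of $\chi$, with $|\nabla\chi|,|\nabla\psi|=O(N^{-1/2})$ there. Given a smooth periodic function $U$, write $X\simeq X'$ if

$$|\mathbb Ef(X-X')|\le C\delta\eta\|U'\|_\infty+o(1)\left(1+\|\nabla f\|_{L^2(\mu)}\right)$$

for all smooth $f$ with $|f|\le1$. The $o(1)$ term may depend on the $C^2$ norm of $U$, but not on $f$.

**Lemma 3.** *Suppose that $0\le b\le C$ and that $\chi U'(\psi)\,J\cdot\nabla\psi\simeq\delta\chi U'(\psi)v(\psi)$ for every $U$. Then (13) holds.*

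*Proof.* For $u=\chi U(\psi)$, integration by parts gives

$$\mathbb E[f\mathcal Lu]=\mathbb E[fJ\cdot\nabla u]-T\,\mathbb E[\nabla f\cdot\nabla u].$$

The last term is $o(1)\|\nabla f\|_{L^2(\mu)}$. By (4), $\mathbb E|J\cdot\nabla\chi|=o(1)$. Hence

$$\mathcal Lu\simeq\delta\chi U'v. \tag{15}$$

Taking $f=1$ gives $|\mathbb E\chi U'v|\le C\eta\|U'\|_\infty+o(1)$.

For $b<1$, choose $U'=1-\omega/v$. This has zero integral and modulus at most $3/\sigma$, which proves the second line of (13).

For $b>1$, the set $\{v<0\}$ is an arc of length $\ell\in[2\sigma/b,\pi)$. Choose $U'=-(2\pi-\ell)/\ell$ on this arc and $U'=1$ elsewhere. The jumps occur at zeros of $v$, so smoothing changes $U'v$ arbitrarily little. Since $U'v\ge|v|$, we get $\mathbb E|v|\le C\eta/\sigma+o(1)$.

Now take $U=V$ and let $\mathcal C(t)=\mathbb E[\bar u_0u_t]$. Let $f_t$ be the result of applying the time-reversed Markov semigroup to $\bar u$. The maximum principle and the $L^2$ energy identity give

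$$|f_t|\le1,\qquad 2T\int_0^\infty\|\nabla f_t\|^2_{L^2(\mu)}dt\le1 .$$

Also $\dot{\mathcal C}=\mathbb E[f_t\mathcal Lu]$. For $b<1$ we use $V'v=i\omega V$ and $|V'|\le2/\sigma$. For $b>1$ we use the bound on $\mathbb E|v|$. In both cases (15) yields

$$|\dot{\mathcal C}-i\delta\omega\,\mathcal C|\le C\delta\eta/\sigma+o(1)\left(1+\|\nabla f_t\|_{L^2(\mu)}\right).$$

Integrate up to time $Kt$, return to the time units of (1), and expand the square in (13). ∎

We record one more consequence of (3). If $Y$ has bounded components, then

$$\sum_i(Y_i\beta_i+T\partial_iY_i)=0\quad\Longrightarrow\quad\chi U'\langle Y,G\rangle\simeq0. \tag{16}$$

Indeed, in that case $\mathbb E[f\chi U'\langle Y,G\rangle]=(T/N)\,\mathbb E[Y\cdot\nabla(f\chi U')]$. In particular (16) applies to $Y\equiv1$.

### 4.2 Weak noise: proof of Theorem 1

Let $\chi$ be a function of $\|d\|^2$ that equals one below $\varepsilon_0/2$ and vanishes above $\varepsilon_0$. Put $M_p=\mathbb E[\mathbf 1_{\{\|d\|^2\le\varepsilon_0\}}\|d\|_p^p]$ and $\mathcal I=\mathcal I(\mu)$. We omit additive $o(1)$ terms.

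*Moments.* Lemma 2 and (4) give $\mathcal I\le C\delta^2M_2$. Taking $g=\beta_i$ in (3) gives $\mathbb E\|\beta\|^2\le\mathcal I+2T$. By Lemma 1,

$$M_2\le C(T+\mathcal I/T)\le CT+C(\delta^2/T)M_2 .$$

Since $\delta^2\le c_0T$, the last term can be absorbed. Therefore

$$M_2\le CT,\qquad M_4\le C(T^2+\delta^2),\qquad \mathcal I+\mathbb E\|J-\delta\langle F\rangle\|^2\le C\delta^2T. \tag{17}$$

*Order parameter.* We have $\partial_i\psi=\cos\theta_i/(N|Z|)$. On the support of $\chi$ it follows that

$$\frac1N\operatorname{div}(L^+s)=\frac1N\sum_iL^+_{ii}\cos\theta_i+O(1/N)=R+O(\|d\|^2)+O(1/N).$$

Apply (3) to $g=f\chi(L^+s)_i$ and average over $i$. Here $f=\tanh[(\|s\|^2-TR)/\epsilon]$, with $\epsilon>0$ fixed. Derivatives of $f\chi$ contribute $O(1/N)$. By (8) and $\langle L^+s,Ls\rangle=\|s\|^2$,

$$\mathbb E\left[f\chi(\|s\|^2-TR)\right]=\mathbb E\left[f\chi\langle L^+s,n-G\rangle\right]+O(TM_2).$$

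The right side is at most $C\sqrt{M_2}(\sqrt{M_4}+\sqrt{\mathcal I})+CTM_2\le C\eta$. Take $\epsilon=\eta$ and use $|x|\le x\tanh(x/\epsilon)+\epsilon$. With (5) and $M_4\le C\eta$, we obtain

$$\mathbb E\big||Z|-1+TR/2\big|\le C\eta .$$

Since $\langle F\rangle=1-a|Z|\sin\psi$, it follows that $\mathbb E|\langle F\rangle-v(\psi)|\le C\eta$. This proves the formula for $\Omega$.

*Phase.* Because $\langle\cos\theta\rangle=|Z|$, we have the identity

$$J\cdot\nabla\psi=\delta\langle F\rangle+\langle G\rangle+\frac{\langle\cos\theta-|Z|,\;J-\delta\langle F\rangle\rangle}{|Z|}.$$

The first term is $\delta v$ up to $C\delta\eta$ in $L^1$. The second is removed by (16). For the third, $\|\cos\theta-|Z|\|\le\|d\|_4^2/2$. By (17), its $L^1$ norm on the support of $\chi$ is at most $C\sqrt{M_4}\,\delta\sqrt T\le C\delta\eta$. Lemma 3 applies. ∎

### 4.3 Finite noise: proof of Theorem 2

Now let $\theta_i=\phi_i-\Theta$. Let $\chi(r)$ equal one above $r_1$ and vanish below $r_1/2$. We again omit $o(1)$ terms. By (4), $\mathbb E\|G\|^2+\mathbb E\|J\|^2\le C\delta^2$.

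*Local equilibrium.* Let $q_x(\theta)=e^{x\cos\theta}/(2\pi I_0(x))$. Take smooth periodic functions $\Phi_i$, uniformly bounded in $C^1$. Put $q=q_{w_ir/T}$ and $\bar\Phi_i(r)=\int\Phi_iq$. Following Stein's method [18], define the periodic function

$$g_i(r,\theta)=\frac1{Tq(\theta)}\int_0^\theta(\Phi_i-\bar\Phi_i)\,q .$$

It satisfies $T\partial_\theta g_i+\tilde\beta_ig_i=\Phi_i-\bar\Phi_i$. Apply (3) to $f\chi g_i$ and average over $i$, where $f$ is a smoothed sign of $\langle\Phi-\bar\Phi\rangle$ as in Section 4.2. Derivatives of $f$, $r$ and $\Theta$ contribute $O(1/N)$. Since $\|\beta-\tilde\beta\|\le\lambda$,

$$\mathbb E\chi|\langle\Phi(\theta)-\bar\Phi(r)\rangle|\le C(\lambda+\delta)=C\eta^2 .$$

For $\Phi_i=w_i\cos\theta$ this bounds $\mathbb E\chi|r-\langle w\Psi(wr/T)\rangle|$. Because $\Psi(x)/x$ has negative derivative, the modulus here is at least $c|r-r_*|$ on $[r_1/2,1]$. Hence $\mathbb E|r-r_*|\le C\eta^2$, and for general $\Phi_i$,

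$$\mathbb E\left|\Big\langle\Phi_i(\theta_i)-\int\Phi_i\,q_{x_i}\Big\rangle\right|\le C\eta^2 . \tag{18}$$

In particular $\mathbb E|Z-me^{i\Theta}|\le C\eta^2$, which gives the formula for $\Omega$.

*Corrected phase.* Define

$$Y_i(\theta)=\frac{e^{-x_i\cos\theta}}{I_0(x_i)},\qquad P_i(\theta)=\int_0^\theta(1-Y_i),\qquad \tilde\psi=\Theta+\frac{\langle P_i(\theta_i)\rangle}{\varrho}.$$

Each $P_i$ is periodic and odd, so $\mathbb E|\tilde\psi-\Theta|\le C\eta^2$ by (18). It therefore suffices to prove (13) for $\tilde\psi$. Differentiation gives

$$J\cdot\nabla\tilde\psi=\Big(1-\frac{\langle1-Y\rangle}{\varrho}\Big)J\cdot\nabla\Theta+\frac{\langle1-Y,G\rangle}{\varrho}+\frac{\delta\langle1-Y,F\rangle}{\varrho}. \tag{19}$$

The product $Y_iq_{x_i}$ is the constant $1/(2\pi I_0(x_i)^2)$. By (18), up to errors $C\eta^2$ in $L^1$,

$$\langle1-Y\rangle=\varrho,\qquad \langle1-Y,F\rangle=\varrho-am\sin\Theta .$$

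These errors are bounded, so they are at most $C\eta$ in $L^2$. On the support of $\chi$ we have $|J\cdot\nabla\Theta|\le C\|J\|$. Thus, in $L^1$ on that set, the first term of (19) is $O(\delta\eta)$ and the third is $\delta v(\tilde\psi)+O(\delta\eta)$.

For the second term, replace $Y_i$ by

$$\hat Y_i=\frac{\exp[-\operatorname{Re}(h_ie^{-i\phi_i})/T]}{I_0(x_i)}.$$

By (2), $\|\hat Y-Y\|\le C(\lambda+|r-r_*|)$, so the replacement costs $C\delta\eta$ in $L^1$. Moreover $\hat Y_i\beta_i+T\partial_i\hat Y_i=0$ exactly. The second term is therefore removed by (16), and Lemma 3 applies. ∎

## 5 Results: regular and binary random networks

Setting $b=1$ in Theorem 1 gives the lower critical noise intensity

$$\boxed{\,D_-=\frac{2K(a-1)}{aR}=\frac{2\kappa N(a-1)}{a\,\mathrm{Kf}}\,}\tag{20}$$

Here $\mathrm{Kf}=N^2R/\langle k\rangle$ is the Kirchhoff index, the sum of the effective resistances between all pairs of nodes [19].

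Formula (20) is asymptotically sharp in the following sense. Fix $x>-1$ with $x\neq0$, and put $D=(1+x)D_-$, so that $b=1-x(a-1)$. Let first $N\to\infty$, and then $a\downarrow1$ with $K^2(a-1)\to\infty$, keeping $\lambda\le c_0$. Regime I then applies, and $\eta/\sigma^2\to0$.

- For $x>0$, the network rotates regularly over a diverging number of periods. Both its frequency and $\Omega$ are asymptotic to $\sqrt{2x(a-1)}$.
- For $x<0$, the collective phase is at rest on that time scale, and $\Omega=o(\sqrt{a-1})$.

The dependence on the degrees can be made explicit.

**Proposition 1.** *Under (2),*

$$R=\Big\langle\frac1w\Big\rangle\left[1+\frac{1+O(\lambda)}{\langle k\rangle}\right]+O(1/N). \tag{21}$$

*Proof.* Let $\mathsf w=\operatorname{diag}(w)$. The matrix $\mathsf w-\Xi$ is a positive rank-one perturbation of $L$, with spectrum above $1/(2\Lambda)$. By interlacing, the trace of its inverse is $NR+O(1)$. With $\mathsf B=\mathsf w^{-1/2}\Xi\,\mathsf w^{-1/2}$, that trace equals

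$$\operatorname{tr}\mathsf w^{-1}+\operatorname{tr}(\mathsf w^{-1}\mathsf B)+\operatorname{tr}\big(\mathsf w^{-1}\mathsf B^2(1-\mathsf B)^{-1}\big).$$

The second term is $-1$. Since $\|\mathsf B\|_{\rm op}\le\Lambda\lambda$, the third is $1+O(\lambda)$ times

$$\sum_{i,j}\frac{\Xi_{ij}^2}{w_i^2w_j}=\frac1{\langle k\rangle}\sum_{i,j}\frac{W_{ij}}{w_i^2w_j}-1=\frac N{\langle k\rangle}\left[\Big\langle\frac1w\Big\rangle+O(\lambda)\right]-1 .$$

Here we used $W_{ij}^2=W_{ij}/\langle k\rangle$ and then (2). ∎

### 5.1 Regular networks

Consider random $k$-regular graphs with $k$ large and fixed. Their spectral distribution converges to the Kesten–McKay law [20], whose Stieltjes transform at $k$ is $(k-1)/(k(k-2))$. Together with the spectral gap [16], this gives $R\to(k-1)/(k-2)$. Hence

$$D_-\sim\frac{2\kappa(a-1)}{aN}\,\frac{k(k-2)}{k-1}. \tag{22}$$

A theory in which dilution only rescales the coupling has $k$ in place of the last factor. Equation (22) shows that, at equal total coupling $K$, the sparser network starts to fire at strictly weaker noise.

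For $w\equiv1$, Theorem 2 gives the rotation condition $a<(I_0^2-1)/(I_0I_1)$, evaluated at $r_*/T$. This agrees with the condition for global coupling in [8].

### 5.2 Binary random networks: onset of oscillations

Let $\alpha_i=k_i/N$. For large degrees, (20) and (21) give

$$D_-\sim\frac{2\kappa(a-1)}{a\,\langle1/\alpha\rangle}. \tag{23}$$

The onset is thus set by the harmonic mean of the degrees, for any degree distribution allowed by (2). Since $1/\alpha$ is strictly convex, every nontrivial mean-preserving spread lowers (23). This proves, in the present regime, the trend found numerically in [5].

For a binary network with relative degrees $w_1>1>w_2$,

$$\Big\langle\frac1w\Big\rangle=1+\frac{\operatorname{Var}(w)}{w_1w_2}.$$

The variance alone therefore does not order the thresholds. The pair $(w_1,w_2)=(5,0.9)$ has variance $0.4$ and $\langle1/w\rangle=49/45$. The pair $(1.2,0.5)$ has variance $0.1$ and $\langle1/w\rangle=7/6$. The second network has the smaller variance, yet it starts to fire at weaker noise.

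### 5.3 Binary random networks: end of oscillations

In Theorem 2, put $z=r_*/T$. Then $T(z)=\langle w\Psi(zw)\rangle/z$ decreases strictly from $\langle w^2\rangle/2$ to zero. The rotation condition $b<1$ reads

$$\langle f_a(zw)\rangle>0,\qquad f_a=\Psi\,(B-a),\qquad B=\frac{1-I_0^{-2}}{\Psi}. \tag{24}$$

The function $B$ is analytic on $(0,\infty)$ and tends to zero at the origin. At infinity it equals $1+1/(2x)+O(x^{-2})$. It therefore has a maximum $a_{\max}>1$, attained at finitely many points. For $a\ge a_{\max}$, no degree distribution satisfies (24), while regular networks satisfy it at suitable noise for every $a<a_{\max}$.

Let $z_+$ be the infimum of the $z$ satisfying (24). The upper critical noise is $D_+=KT(z_+)$. Fix the mean degree and the fraction $p\in(0,1)$ of highly connected nodes, and put

$$w_1=1+\frac{1-p}{p}\,u,\qquad w_2=1-u,\qquad 0\le u<1 .$$

The variance $u^2(1-p)/p$ increases with $u$. For each fixed $u$, Theorem 2 applies once the coupling and the degrees are large enough.

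**Proposition 2.** *There is $a_1\in(1,a_{\max})$ such that, for all $a\in(a_1,a_{\max})$ and all $p\in(0,1)$,*

$$\frac{dD_+}{d\operatorname{Var}(w)}\bigg|_{u=0}<0,\qquad \liminf_{u\to1}D_+(u)\ge\frac{D_+(0)}p>D_+(0).$$

*Moreover, for all but finitely many $u\in(0,1)$, condition (24) fails at every noise level once $a$ is close enough to $a_{\max}$.*

*Proof.* Let $x_*$ be the smallest maximizer of $B$, and let $x_a$ be the smallest solution of $B=a$. As $a\uparrow a_{\max}$, we have $x_a\uparrow x_*$. By analyticity, $B'(x_a)>0$ for $a$ near $a_{\max}$, and $B''(x_a)/B'(x_a)\to-\infty$. At $x_a$ it follows that

$$\frac{f_a''}{f_a'}=\frac{2\Psi'}{\Psi}+\frac{B''}{B'}\longrightarrow-\infty .$$

Condition (24) fails for $z\le x_a/w_1$. For small $u$, the point $z_+$ is therefore the simple root near $x_a$, and

$$z_+=x_a-\frac{x_a^2f_a''}{2f_a'}\operatorname{Var}(w)+o(\operatorname{Var}(w)).$$

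Substituting into $T(z)$, with all functions evaluated at $x=x_a$, gives

$$\frac{d\log D_+}{d\operatorname{Var}(w)}\bigg|_{u=0}=\frac{2x\Psi'+x^2\Psi''}{2\Psi}+\left(\frac1x-\frac{\Psi'}{\Psi}\right)\frac{x^2f_a''}{2f_a'} .$$

The first term stays bounded as $a\uparrow a_{\max}$. The bracket has a positive limit, because $\Psi(x)/x$ has negative derivative. The slope is thus negative for $a$ near $a_{\max}$.

Next choose $x$ with $B(x)>a$ and put $z=x/w_1$. As $u\to1$,

$$\langle f_a(zw)\rangle\to pf_a(x)>0,\qquad T(z)\to\frac{\Psi(x)}{px}.$$

Letting $x\downarrow x_a$ proves the second inequality.

Finally, $\varrho/m$ is a weighted mean of $B(zw_1)$ and $B(zw_2)$, with limits $0$ and $1$ at the two ends of the range of $z$. Its supremum can equal $a_{\max}$ only if $w_1/w_2$ is a ratio of two maximizers of $B$. This happens for at most finitely many $u$. ∎

Thus $D_+$ first drops below its value for the regular network and later exceeds it. Near $a_{\max}$ the effect is stronger: intermediate heterogeneity closes the oscillatory window altogether, and larger heterogeneity reopens it.

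## 6 Conclusion

We have derived the collective dynamics of noisy active rotators directly from the equations on the graph, with error bounds that hold in the stationary state of arbitrarily large networks. Near the excitation threshold, global firing starts at the noise intensity (20), which is fixed by the Kirchhoff index. Weakly connected nodes fluctuate most, and they lower this threshold through the harmonic mean of the degrees. Finite degree lowers it further. For large degrees, the end of the oscillatory window is given by (24), and it is non-monotone in the degree variance over an interval of excitable values of $a$.

The results have three limitations. First, they require strong coupling and good expansion, and they exclude unbounded degree ratios. Second, the error in (13) is small but does not vanish as $N\to\infty$ at fixed parameters, so we have not constructed an exactly periodic infinite-volume state. Third, the upper boundary found here is a saddle-node bifurcation of (12). The Hopf line computed in [5] at coupling of order one lies outside both theorems, and a proof of its shape remains open.
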